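\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\hR}{\widehat R}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\elp}{{{\cal A}_{q,p}(\widehat{sl}(N)_{c})}}
\newcommand{\dey}{{{\cal D}Y_{r}(sl(N))_c}}
\newcommand{\deygl}{{{\cal D}Y_{r}(gl(N))_c}}
\newcommand{\debproof}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{{\hfill\rule{5pt}{5pt}}\par\medskip}

\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{center}
{\Large\textbf{A Short Derivation of the\\[2mm]
Deformed Double Yangian Structures}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Arnaudon, Avan, Frappat and Rossi found quadratic subalgebras in the
deformed double Yangian $\dey$ on the lines $c=-N-Mr$, $M\in\ZZ$. They
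are central when $c=-N$ and Abelian when $2r\in N\ZZ$. A short
self-contained proof of this theorem is given, including the $R$-matrix
identities on which it rests. Unitarity and crossing-symmetry are read
off from the eigenvalues of one circulant matrix. The Yang--Baxter
equation comes from two residues and from the commutativity of the
$R$-matrices at infinity. The exchange relations follow on dividing one
$RLL$ relation by another, and so do the Poisson structures.
\end{abstract}

\section{Introduction}

The deformed double Yangian $\dey$ is a scaling limit of the elliptic
algebra $\elp$ \cite{FIJKMY,JKOS}. It was introduced in \cite{KLP} for
$N=2$, and by Arnaudon, Avan, Frappat and Rossi \cite{AAFR} for all $N$.
The main result of \cite{AAFR} has two layers. The scaled $R$-matrix
satisfies the Yang--Baxter equation, unitarity, crossing-symmetry and
quasi-periodicity (Theorem 1 there). In the algebra which it defines, a
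twisted trace of Lax matrices generates a quadratic subalgebra when
$c=-N-Mr$, central for $M=0$ and Abelian for $2r\in N\ZZ$ (Theorems 2
and 3, Lemma 2 and Corollary 2 there).

\medskip

The first layer is treated in \cite{AAFR} by studying the poles of
individual matrix elements. Only unitarity is written out, and the
Yang--Baxter equation is reported to need an analysis of double and
simple poles. Two other routes are known. One can start from the
identities for Belavin's elliptic matrix \cite{Bel,Ch,Tr,FP} and control
the limit, as done by Yang and Zhen \cite{YZ}. Or one can pass by a
finite Fourier transform \cite{YZ,AAFRa} to a twisted form of the usual
trigonometric matrix, and then appeal to quantum affine algebras
\cite{Ji} or to computations by components such as those of
\cite{Sch,MZ}. Both routes transfer the work to another $R$-matrix.

The second layer goes back to the trace construction of Reshetikhin and
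Semenov-Tian-Shansky \cite{RSTS} and to its elliptic version
\cite{AFRS}. The shortest treatment known to us is that of Avan, Frappat
and Ragoucy \cite{AFR1,AFR2}. It concerns $\elp$ and takes the
$R$-matrix identities as given.

\medskip

Our purpose is to prove both layers directly from the definitions. The
only special-function input is the pair of shift equations of the double
sine function, which enters the normalisation.

In a first part we write the $R$-matrix, up to a scalar, as
$A(u)P+A(1)$, where $P$ is the permutation and $A(u)$ is a polynomial in
one matrix of order $N$. This is the shape of the Shibukawa--Ueno
operator \cite{SU}. The eigenvalues of $A(u)$ appear in \cite{AAFRa},
and the use of residues for Yang--Baxter equations is classical
\cite{Ch,Tr}. Two further observations make the proof short. The
partially transposed $R$-matrices are diagonal in one fixed basis, which
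gives crossing-symmetry. At infinity the $R$-matrices commute with each
other, which determines the constant left by the residue argument. No
double pole, no elliptic function and no discussion of coinciding
indices occurs.

In a second part we derive the subalgebras and their Poisson structures
from one conjugation formula, valid at every level $c$. The mechanism is
that of \cite{RSTS,AFR1}, arranged so that the second $R$-matrix
$\hR^*$ disappears at the first step and no Lax matrix is ever
transposed. A last section treats higher spins, with the definition of
\cite{AFR2} in place of the formal one of \cite{AAFR}.

\section{The scaled $R$-matrix and the algebra $\dey$}

\subsection{Definition of the $R$-matrix}

We use the variable $u=i\beta/\pi$, so that the shift
$\beta\to\beta-i\pi a$ of \cite{AAFR} reads $u\to u+a$. Let $N\ge2$, let
indices run over $\ZZ_N$, and set
\begin{equation}
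  \sigma(u)=\sin\frac{\pi u}{r}\,,\qquad [u]=\sin\frac{\pi u}{N}\,,\qquad
  \gamma_k(u)=\cot\frac{\pi(u+kr)}{Nr}\,,\qquad h=\sum_a e_{a,a+1}\,.
\end{equation}
We assume $\sigma(1)\ne0$. The matrices of \cite{AAFR} are
$R(u)=\rho(u)Z(u)$ and $\hR(u)=\tau(u)R(u)$, where
\begin{gather}
  Z(u)=\frac1N\sum_{a+b=a'+b'}
  \big(\gamma_{b-a'}(u)+\gamma_{a'-a}(1)\big)\,e_{aa'}\otimes e_{bb'}\,,
  \label{Z}\\
  \tau(u)=\frac{[1-u]}{[u]}\,,\qquad
  \rho(u)=-S_0(u)\,\frac{\sigma(u)\,\sigma(1)}{\sigma(u+1)}\,,\qquad
  S_0(u)=\frac{S_2(-u)\,S_2(1+u)}{S_2(u)\,S_2(1-u)}\,.
\end{gather}
Here $S_2$ is the double sine function of periods $r$ and $N$ \cite{JM}.
We use only that it is meromorphic and that
$S_2(x)=2[x]\,S_2(x+r)=2\sigma(x)\,S_2(x+N)$. This gives
\[
  \frac{S_0(u+N)}{S_0(u)}=
  \frac{\sigma(u)\,\sigma(u+N)}{\sigma(u+1)\,\sigma(u+N-1)}\,,\qquad
  \frac{S_0(u+r)}{S_0(u)}=\frac{[u]\,[u+r]}{[u+1]\,[u+r-1]}\,.
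\]
Put $\phi(u)=\sigma(1)^{-2}-\sigma(u)^{-2}$. Since $S_0(u)S_0(-u)=1$ and
$\sigma(1+u)\sigma(1-u)=\sigma(1)^2-\sigma(u)^2$, we have
\begin{equation}
  \rho(u)\rho(-u)=\frac1{\phi(u)}\,,\quad
  \rho(u)\rho(-u-N)=\sigma(1)^2\,,\quad
  \tau(u+r)\rho(u+r)=\frac{\rho(u)}{\tau(-u)}\,.
  \label{rho}
\end{equation}

\subsection{Properties of the $R$-matrix}

For a matrix $W$ with $W^N=1$, define
\[
  A_W(u)=\frac1N\sum_k\gamma_k(u)\,W^k\,,\qquad
  \Pi_W=\frac1N\sum_k W^k\,.
\]
Thus $\Pi_W$ projects on the fixed vectors of $W$. Let
$\omega=e^{2i\pi/N}$.

\begin{lemm}\label{lemA}
On $\ker(W-\omega^j)$, the matrix $A_W(u)$ is the scalar $\cot(\pi u/r)$
if $j=0$, and the scalar $e^{i\pi(N-2j)u/Nr}/\sigma(u)$ if $0<j<N$. In
particular
\begin{equation}
  A_W(u)\,A_W(-u)=\Pi_W-\sigma(u)^{-2}\,.
  \label{AA}
\end{equation}
\end{lemm}

\debproof
With $x=\pi u/Nr$, we must compare
$\frac1N\sum_k\omega^{jk}\cot(x+k\pi/N)$ with $\cot Nx$ for $j=0$, and
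with $e^{i(N-2j)x}/\sin Nx$ otherwise. Both functions are rational in
$e^{2ix}$. Both have only simple poles, at $x=-k\pi/N$, with residue
$\omega^{jk}/N$. Both tend to $\mp i\delta_{j0}$ as
${\rm Im}\,x\to\pm\infty$. Hence they are equal.
\finproof

\begin{thm}\label{thmR}
The following identities hold.\\
-- Yang--Baxter equation:
\begin{equation}
  R_{12}(u)\,R_{13}(u+v)\,R_{23}(v)=R_{23}(v)\,R_{13}(u+v)\,R_{12}(u)\,,
  \label{YB}
\end{equation}
-- Unitarity:
\begin{equation}
  R_{12}(u)\,R_{21}(-u)=1\,,\label{unit}
\end{equation}
-- Crossing-symmetry:
\begin{equation}
  R_{12}(u)^{t_2}\,R_{21}(-u-N)^{t_2}=1\,,\label{cross}
\end{equation}
-- Quasi-periodicity:
\begin{equation}
  \hR_{12}(u+r)=h_1^{-1}\,\hR_{21}(-u)^{-1}\,h_1\,.\label{quasi}
\end{equation}
\end{thm}

\debproof
Let $X=h\otimes h^{-1}$ and $A=A_X$. Summing over $a$ and $b$, one has
\begin{equation}
  X^k=\sum e_{a,a+k}\otimes e_{b,b-k}\,,\qquad
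  X^kP=\sum e_{a,b-k}\otimes e_{b,a+k}\,.
  \label{X}
\end{equation}
Moreover $PA(u)P=-A(-u)$, because $PXP=X^{-1}$ and the cotangent is odd.
So \eqref{Z} gives
\begin{equation}
  Z_{12}(u)=A(u)P+A(1)\,,\qquad Z_{21}(-u)=-A(u)P-A(-1)\,.
  \label{ZA}
\end{equation}

\noindent\emph{Unitarity.} In the product of these two matrices the
terms $\pm A(u)A(1)P$ cancel. By \eqref{AA},
\begin{equation}
  Z_{12}(u)\,Z_{21}(-u)=A(u)A(-u)-A(1)A(-1)=\phi(u)\,.
  \label{ZZ}
\end{equation}
With \eqref{rho}, this is \eqref{unit}.

\medskip\noindent\emph{Quasi-periodicity.} Since $A(u+r)=A(u)X^{-1}$ and
$X^{-1}P=h_1^{-1}Ph_1$, we have $Z(u+r)=h_1^{-1}Z(u)h_1$. With
\eqref{rho} and \eqref{unit}, this is \eqref{quasi}.

\medskip\noindent\emph{Crossing-symmetry.} Let $H=h\otimes h$. Its fixed
space has the orthogonal basis $\xi_k=\sum_a e_a\otimes e_{a+k}$. By
\eqref{X}, $(X^k)^{t_2}=H^k$ and $(X^kP)^{t_2}=NE_k$, where $E_k$ is the
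orthogonal projector on $\xi_k$. Hence
\begin{align*}
  Z_{12}(u)^{t_2}&=\textstyle\sum_k\gamma_k(u)E_k+A_H(1)\,,\\
  Z_{21}(-u-N)^{t_2}&=-\textstyle\sum_k\gamma_k(u+N)E_k-A_H(-1)\,.
\end{align*}
Put $\alpha=\pi/r$ and $\theta=\pi(u+kr)/Nr$. By Lemma \ref{lemA}, the
product of these matrices acts on $\xi_k$ by
\[
  (\cot\theta+\cot\alpha)\big(\cot\alpha-\cot(\theta+\alpha)\big)
  =\frac1{\sin^2\alpha}=\sigma(1)^{-2}\,.
\]
On the other eigenspaces of $H$ the $E_k$ vanish, and the product is
again $\sigma(1)^{-2}$ by \eqref{AA}. With \eqref{rho}, this is
\eqref{cross}.

\medskip\noindent\emph{Yang--Baxter equation.} Fix $v\notin r\ZZ$ and
set
\[
  \Delta(u)=Z_{12}(u)Z_{13}(u+v)Z_{23}(v)-Z_{23}(v)Z_{13}(u+v)Z_{12}(u)\,.
\]
This is a rational function of $z=e^{2i\pi u/Nr}$, finite at $z=0$ and
$z=\infty$, with at most simple poles at $u\in r\ZZ$ and $u\in-v+r\ZZ$.
As $\Delta(u+r)=h_1^{-1}\Delta(u)h_1$, only $u=0$ and $u=-v$ need be
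examined. The residue of $Z$ at $0$ is $(r/\pi)P$. Up to the factor
$r/\pi$, the two residues of $\Delta$ are therefore
\begin{align*}
  P_{12}Z_{13}(v)Z_{23}(v)-Z_{23}(v)Z_{13}(v)P_{12}&=0\,,\\
  Z_{12}(-v)P_{13}Z_{23}(v)-Z_{23}(v)P_{13}Z_{12}(-v)
  &=\big(\phi(-v)-\phi(v)\big)P_{13}=0\,,
\end{align*}
where we moved the permutations to the right and used \eqref{ZZ}. So
$\Delta$ is constant.

At $z=0$ every $\gamma_k(u)$ and $\gamma_k(u+v)$ equals $-i$. By
\eqref{Z}, both $Z(u)$ and $Z(u+v)$ then become $K=A(1)-i\Pi_X$, a
polynomial in $X$. Thus $K_{12}K_{13}=K_{13}K_{12}$ is a polynomial in
the commuting matrices $h_1,h_2,h_3$, symmetric in $h_2$ and $h_3$. It
commutes with $X_{23}$ and with $P_{23}$, hence with $Z_{23}(v)$.
Therefore $\Delta=0$.
\finproof

We restate two of these properties in the form used below. The function
$\tau$ is $N$-periodic, and
\begin{equation}
  U(y)=\tau(y)\,\tau(-y)=\frac{[y+1]\,[y-1]}{[y]^2}=1-\frac{[1]^2}{[y]^2}
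\end{equation}
is even and $N$-periodic. The structure function $F(M,\beta)$ of
\cite{AAFR} is
\begin{equation}
  F_M(y)=\prod_{k=0}^{M-1}U(y+kr)^{-1}\quad(M\ge0)\,,\qquad
  F_M(y)=\prod_{k=1}^{|M|}U(y-kr)\quad(M<0)\,.
  \label{F}
\end{equation}
By \eqref{unit} and \eqref{quasi},
$\hR_{12}(y+r)=U(y)^{-1}h_1^{-1}\hR_{12}(y)h_1$. We iterate this in
either direction, and note that $Z$ commutes with $h_1h_2$ by
\eqref{ZA}. For all $M\in\ZZ$ we get
\begin{equation}
  \hR_{12}(y+Mr)=F_M(y)\,h_1^{-M}\hR_{12}(y)\,h_1^{M}
  =F_M(y)\,h_2^{M}\hR_{12}(y)\,h_2^{-M}\,.
  \label{shift}
\end{equation}
Next, for every $N\times N$ matrix $Q$ with entries in an associative
algebra,
\begin{align}
  \Tr_2\big(\hR_{12}(y+N)^{-1}\,Q_2\,\hR_{12}(y)\big)&=\Tr Q\,,
  \label{tr2}\\
  \Tr_1\big(\hR_{12}(y)\,Q_1\,\hR_{12}(y+N)^{-1}\big)&=\Tr Q\,.
  \label{tr1}
\end{align}
Indeed $\Tr_2(BQ_2C)=\Tr_2(B^{t_2}C^{t_2}Q_2^t)$ for numerical matrices
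$B$ and $C$, as one sees on pure tensors. For $B=\hR_{12}(y+N)^{-1}$ and
$C=\hR_{12}(y)$, relations \eqref{unit} and \eqref{cross} say that
$B^{t_2}C^{t_2}=1$, whence \eqref{tr2}. The transposed equality
$C^{t_1}B^{t_1}=1$ gives \eqref{tr1} in the same way.

\subsection{Definition of the algebra}

Let $\hR^*$ be the matrix $\hR$ with $r$ replaced by $r^*=r-c$. The
parameters are assumed to be such that both matrices are defined. The
algebra $\deygl$ is generated by the entries of an invertible
$N\times N$ matrix $L(u)$ and of its inverse, subject to
\begin{equation}
  \hR_{12}(u_1-u_2)\,L_1(u_1)\,L_2(u_2)
  =L_2(u_2)\,L_1(u_1)\,\hR^*_{12}(u_1-u_2)\,.
  \label{RLL}
\end{equation}
The algebra $\dey$ is the quotient in which the quantum determinant is
set to $1$. All identities below hold in $\deygl$, hence in $\dey$.

As in \cite{AAFR}, they are identities between generating functionals
with meromorphic coefficients, and no mode expansion is chosen. From now
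on $u$ and $v$ are independent variables and
\[
  y=v-u\,.
\]
In Sections \ref{secex} and \ref{secpois}, relation \eqref{RLL} is only
applied between a shift of $u$ and a shift of $v$, so that all
$R$-matrices are invertible. We set
\begin{equation}
  L^-(u)=h\,L(u+r)\,h^{-1},\quad\;
  T(u)=L(u+c)\,L^-(u)^{-1},\quad\;
  t(u)=\Tr\big(h^{-M}T(u)\big).
  \label{t}
\end{equation}
This $t$ is the generator $\Tr{\cal L}^{(M)}$ of
\cite{AAFR}.\footnote{One has $\Tr(B^tC^t)=\Tr(BC)$ even for
non-commuting entries. The matrix $\widetilde L^-$ of \cite{AAFR} is read
as $((L^-)^{-1})^t$. This is the form used in the proofs there, although
the statement of their Lemma 1 has the two operations in the other
order.}

\section{Exchange algebras in $\dey$}\label{secex}

\begin{lemm}\label{lemT}
For every value of $c$,
\begin{equation}
  L_1(v)\,T_2(u)\,L_1(v)^{-1}=\hR_{12}(y-c)^{-1}\,T_2(u)\,\hR_{12}(y)\,.
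  \label{conj}
\end{equation}
\end{lemm}

\debproof
We have
\begin{align}
  \hR_{12}(y-c)\,L_1(v)\,L_2(u+c)&=L_2(u+c)\;L_1(v)\,\hR^*_{12}(y-c)\,,
  \label{plus}\\
  \hR_{12}(y)\,L_1(v)\,L_2^-(u)&=L_2^-(u)\;L_1(v)\,\hR^*_{12}(y-c)\,.
  \label{minus}
\end{align}
The first line is \eqref{RLL}. For the second, write \eqref{RLL} as
\[
  \hR_{21}(r-y)\,L_2(u+r)\,L_1(v)=L_1(v)\,L_2(u+r)\,\hR^*_{21}(r^*+c-y)
\]
and substitute the values $h_2^{-1}\hR_{12}(y)^{-1}h_2$ and
$h_2^{-1}\hR^*_{12}(y-c)^{-1}h_2$ which \eqref{quasi} gives for the two
$R$-matrices. Now multiply \eqref{plus} on the right by the inverse of
\eqref{minus}. The common factor $L_1(v)\hR^*_{12}(y-c)$ cancels, and
\eqref{conj} remains.
\finproof

\subsection{Exchange with the generators and centre at $c=-N$}

\begin{thm}\label{thmL}
Let $M\in\ZZ$ and $c=-N-Mr$. Then
\begin{equation}
  t(u)\,L(v)=F_M(y)\,L(v)\,t(u)\,.
  \label{tL}
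\end{equation}
In particular, for $M=0$ and $c=-N$, the generator $t(u)$ is central.
\end{thm}

\debproof
Here $y-c=y+N+Mr$, so \eqref{shift} gives
\[
  h_2^{-M}\,\hR_{12}(y-c)^{-1}=F_M(y)^{-1}\,\hR_{12}(y+N)^{-1}\,h_2^{-M}\,.
\]
Multiply \eqref{conj} on the left by $h_2^{-M}$ and take $\Tr_2$. By
\eqref{tr2} with $Q=h^{-M}T(u)$, the result is
$L(v)\,t(u)\,L(v)^{-1}=F_M(y)^{-1}\,t(u)$. Finally $F_0=1$.
\finproof

\subsection{Quadratic and Abelian subalgebras}

\begin{thm}\label{thmY}
Let $c=-N-Mr$. Put $m=M$ if $M\ge0$ and $m=-M-1$ if $M<0$. Then
\begin{equation}
  t(u)\,t(v)=\cY(y)\,t(v)\,t(u)\,,\qquad
  \cY(y)=\prod_{k=1}^{m}\frac{U(y+kr)}{U(y-kr)}\,.
  \label{tt}
\end{equation}
If moreover $2r\in N\ZZ$, the $t(u)$ generate an Abelian algebra.
\end{thm}

\debproof
The generator $t(v)$ is bilinear in the entries of $L(v+c)$ and
$L(v+r)^{-1}$. By \eqref{tL} the exchange factor is
$F_M(y+c)/F_M(y+r)=F_M(y-Mr)/F_M(y+r)$. Inserting \eqref{F} gives
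$\cY(y)$. If $2r\in N\ZZ$, then $U(y+kr)=U(y-kr)$ by periodicity.
\finproof

\section{Poisson structures}\label{secpois}

The next two statements are Theorems 4 and 5 of \cite{AAFR}. The
functions called $f_s$ and $f_c$ there are $f(y)$ and $f(y+N/2)$, where
\begin{equation}
  f(y)=-\frac{U'(y)}{2U(y)}
  =-\frac{\pi}{N}\,\frac{[1]^2\cos(\pi y/N)}{[y]\,[y+1]\,[y-1]}\,.
\end{equation}
As in \cite{FR,AAFR}, the bracket is the first-order term of the
commutator in a parameter $\epsilon$.

\subsection{The bracket on the centre}

\begin{thm}
For $M=0$ and $c=-N+\epsilon$, one obtains
$\{t(u),t(v)\}=2f(y)\,t(u)\,t(v)$.
\end{thm}

\debproof
Write $\hR=\hR_{12}$, $T_1=T_1(v)$ and $T_2=T_2(u)$. Lemma \ref{lemT} at
$v+c$ and at $v+r$, together with \eqref{shift}, gives
\begin{align*}
  L_1(v+c)\,T_2\,L_1(v+c)^{-1}&=\hR(y)^{-1}\,T_2\,\hR(y+c)\,,\\
  L_1^-(v)\,T_2\,L_1^-(v)^{-1}
  &=\frac{U(y-c)}{U(y)}\,\hR(y-c)^{-1}\,T_2\,\hR(y)\,.
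\end{align*}
Conjugation by $T_1$ takes the second left-hand side to the first. Hence
\[
  \hR(y)^{-1}\,T_2\,\hR(y+c)\,T_1
  =\frac{U(y-c)}{U(y)}\;T_1\,\hR(y-c)^{-1}\,T_2\,\hR(y)\,,
\]
a relation of the type found in \cite{RSTS,AFRS}. Multiply it on the
right by $\hR(y)^{-1}\hR(y-\epsilon)$ and take the trace over both
spaces. Numerical matrices may be moved cyclically, and \eqref{tr2}
applies to the right-hand side. We get
\[
  \Tr_{12}\big(T_2\,\hR(y+\epsilon-N)\,T_1\,G\big)
  =\frac{U(y-\epsilon)}{U(y)}\;t(v)\,t(u)\,,
\]
where $G=\hR(y)^{-1}\hR(y-\epsilon)\hR(y)^{-1}
=\hR(y+\epsilon)^{-1}+O(\epsilon^2)$. By \eqref{tr1}, the left-hand side
is $t(u)t(v)$ up to terms with scalar coefficients $O(\epsilon^2)$. On
the right, $U(y-\epsilon)/U(y)=1+2\epsilon f(y)+O(\epsilon^2)$.
\finproof

\subsection{The brackets on the lines}

\begin{thm}\label{thmlines}
Let $c=-N-Mr$ and $2r=N\ell-\epsilon$, with $\ell$ a non-zero integer.
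Then $\{t(u),t(v)\}=f_\ell(y)\,t(u)\,t(v)$, where
\begin{equation}
  f_\ell(y)=
  \begin{cases}
    M(M+1)\,f(y) & \mbox{for $\ell$ even,}\\[1mm]
    2\lfloor\frac M2\rfloor\big(\lfloor\frac M2\rfloor+1\big)f(y)
    +2\lfloor\frac{M+1}2\rfloor^2 f(y+\frac N2) & \mbox{for $\ell$ odd.}
  \end{cases}
  \label{fl}
\end{equation}
\end{thm}

\debproof
By \eqref{tt},
$f_\ell(y)=\partial_\epsilon\cY(y)|_{\epsilon=0}
=\sum_{k=1}^m 2k\,f(y+kN\ell/2)$. Since $f$ is $N$-periodic, summing
over even and odd $k$ gives \eqref{fl} with $m$ in place of $M$. The
three coefficients are invariant under $M\to-M-1$.
\finproof

\section{Higher spin generators}

The higher spin expression of \cite{AAFR} contains operators which
permute spaces together with their spectral parameters. Avan, Frappat
and Ragoucy \cite{AFR2} observed that such operators are not well
defined in representations, and used a trace over antisymmetric tensors
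instead. We adopt their construction and claim nothing about the earlier
expression. The structure functions are the same as in Section 5 of
\cite{AAFR}.

We need the usual fusion argument \cite{KRS}. By \eqref{ZA},
$Z(1)=A(1)(1+P)$. For generic $r$ the matrix $A(1)$ is invertible by
Lemma \ref{lemA}, so $\ker Z(1)=\Lambda^2\CC^N$. At $u_1-u_2=1$,
relation \eqref{RLL} thus shows that $L_1(u+1)L_2(u)$ and its inverse
preserve $\Lambda^2\CC^N$. For values of $r$ or $r^*$ at which $A(1)$ or
the scalar factor of $\hR(1)$ degenerates, we take this invariance as
part of the meaning of \eqref{RLL}. Likewise \eqref{YB} shows that
$Z_{02}(y+1)Z_{01}(y)$ preserves $\CC^N\otimes\Lambda^2\CC^N$, for
generic $r$ and then for all $r$ by continuity.

For $1\le s\le N$, put $u_k=u-k+\frac{s+1}2$ and $y_k=v-u_k$. The
operators
\[
  {\bf h}=h^{\otimes s},\qquad
  {\bf L}(u)=L_1(u_1)\cdots L_s(u_s),\qquad
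  {\bf R}(y)=\hR_{0s}(y_s)\cdots\hR_{01}(y_1)
\]
and their inverses preserve each $\ker(1+P_{k,k+1})$, $1\le k<s$. Hence
they preserve the intersection $\Lambda=\Lambda^s\CC^N$. Define
${\bf L}^-$ and ${\bf T}$ from ${\bf L}$ and ${\bf h}$ as in \eqref{t},
and set $w_s(u)=\Tr_\Lambda\big({\bf h}^{-M}{\bf T}(u)\big)$.

\begin{thm}
Let $c=-N-Mr$ and $v_j=v-j+\frac{s'+1}2$. Then
\begin{align}
  w_s(u)\,L(v)&=\prod_{k=1}^s F_M(v-u_k)\;L(v)\,w_s(u)\,,\label{wL}\\
  w_s(u)\,w_{s'}(v)&=\prod_{k=1}^s\prod_{j=1}^{s'}\cY(v_j-u_k)\;
  w_{s'}(v)\,w_s(u)\,.\label{ww}
\end{align}
For $2r=N\ell$ these generators commute, and their bracket is
\[
  \{w_s(u),w_{s'}(v)\}=\sum_{k,j}f_\ell(v_j-u_k)\,w_s(u)\,w_{s'}(v)\,.
\]
\end{thm}

\debproof
The proof of Theorem \ref{thmL} uses only \eqref{conj}, the second form
of \eqref{shift}, and \eqref{tr2}. We check these for the bold matrices,
with space $0$ as first space and $\Lambda$ as second space.

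Relations \eqref{plus} and \eqref{minus} extend to ${\bf L}$ factor by
factor, so \eqref{conj} holds for ${\bf T}$. Relation \eqref{shift}
extends with the scalar $\prod_kF_M(y_k)$. Both restrict to $\Lambda$.
Relation \eqref{tr2} holds on $(\CC^N)^{\otimes s}$, as one sees by
tracing over the spaces $s,s-1,\dots,1$ in turn. When $Q$ has its image
in $\Lambda$, the operator under the trace has its image in
$\CC^N\otimes\Lambda$, so both traces may be computed on $\Lambda$. Thus
\eqref{tr2} holds on $\Lambda$, and \eqref{wL} follows.

Now $w_{s'}(v)$ is linear in each $L(v_j+c)$ and each $L(v_j+r)^{-1}$.
This gives \eqref{ww} as in Theorem \ref{thmY}. Differentiating in
$\epsilon$ as in Theorem \ref{thmlines} gives the bracket.
\finproof

\section{Conclusion}

The $R$-matrix theorem of \cite{AAFR} follows from the decomposition
\eqref{ZA} and one cotangent sum. The centre, the quadratic and Abelian
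subalgebras and their Poisson brackets then follow from the conjugation
formula \eqref{conj}, for all $N$ and all $M\in\ZZ$. As in \cite{AAFR},
these results concern generating functionals. The choice of mode
expansions, which is left open there, is not addressed here.

\end{document}
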